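\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}
\renewcommand{\phi}{\varphi}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\operatorname{\underline{Hom}}}
\newcommand{\HI}{{\operatorname{HI}}}
\newcommand{\DM}{\operatorname{DM}}
\newcommand{\SH}{\operatorname{SH}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{{\operatorname{tr}}}
\newcommand{\fr}{{\operatorname{fr}}}
\newcommand{\gp}{{\operatorname{gp}}}
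\newcommand{\eff}{{\operatorname{eff}}}
\newcommand{\et}{{\operatorname{\acute{e}t}}}
\newcommand{\by}[1]{\overset{#1}{\longrightarrow}}
\newcommand{\iso}{\by{\sim}}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rk}{Remark}
\newtheorem{qn}{Question}

\begin{document}
\title[A Whitehead theorem for birational motives]{A Whitehead theorem for birational motives, and zero-cycles on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that a morphism from the reduced birational motive of a smooth projective variety to the birational complex of a semi-abelian variety is invertible as soon as it is bijective on zero-cycles. This answers a question of Kahn on tori of dimension $\le 3$. In characteristic $0$, the answer remains positive up to dimension $5$ after inverting $2$. Integrally, it is negative from dimension $5$ on.
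\end{abstract}
\maketitle

\tableofcontents

\section{Main results}
Let $k$ be a perfect field and let $X$ be a smooth projective connected $k$-variety. We write $\nu=\nu_{\le 0}$ for the birational localisation functor on Voevodsky's category $\DM_-^\eff$ \cite{voetri,hk,ks}. The homology sheaves of the birational motive $\nu M(X)$ are determined by their values on function fields $K/k$, and
\[H_0(\nu M(X))(K)=CH_0(X_K)\]
\cite[\S 2.1]{ks}. The higher ones are much less accessible. We show here that a computation of $H_0$ can be enough to determine the whole motive, and we apply this to $R$-equivalence on tori.

Let $\Z_X\subseteq \Z$ be the image of the degree map $H_0(\nu M(X))\to \Z$, and define $M_0(X)$ by the exact triangle
\[M_0(X)\to \nu M(X)\to \Z_X[0]\by{+1}.\]
Thus $H_0(M_0(X))(K)$ is the group $A_0(X_K)$ of zero-cycle classes of degree $0$.

A semi-abelian variety $G$ is an object of the category $\HI$ of homotopy invariant Nisnevich sheaves with transfers. Put $\nu G=\nu(G[0])$. Kahn proved in \cite[Th. 1]{kahn} that
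\begin{equation}\label{eq1}
H_0(\nu G)(K)=G(K)/R,\qquad H_n(\nu G)(K)=S_n(K)/R\quad (n>0),
\end{equation}
where the tori $S_n$ come from iterated coflasque resolutions of the cocharacter group of $G$.

\begin{thm}\label{t1} Let $P$ be a direct summand of $M_0(X)$ and $Q$ a direct summand of $\nu G$. If a morphism $\tau:P\to Q$ induces an isomorphism on $H_0$, then it is an isomorphism.
\end{thm}

See \S\ref{s23} for the proof. The case $G=0$ already gives:

\begin{cor}\label{c1} Suppose that $A_0(X_K)=0$ for every function field $K/k$. Then $\nu M(X)\iso \Z_X[0]$. In particular this holds for all Severi--Brauer varieties and all smooth quadrics of positive dimension.\qed
\end{cor}

For the vanishing of $A_0$ on these and other homogeneous varieties, see \cite{cm}. Corollary \ref{c1} is well known when $X$ has a zero-cycle of degree $1$ \cite[Th. 2.1]{totaro}. For Severi--Brauer varieties of algebras of prime degree, it is contained in the computation of slices by Kahn and Levine \cite{kl}.

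The difficulty in Theorem \ref{t1} is to produce a morphism out of $\nu G$. We avoid it by forgetting the additive structure. Call \emph{birational space} a presheaf of spaces on smooth $k$-schemes which turns finite coproducts into products, and which inverts dense open immersions and projections $Y\times\A^1\to Y$. Let $L_b$ be the localisation functor from presheaves to birational spaces. For $C\in \DM_-^\eff$, let $\Omega^\infty C$ be the presheaf whose value on $U$ is the space of maps from $M(U)$ to $C$. Finally, let $\Conf_n(X)$ be the smooth variety of unordered $n$-tuples of distinct points of $X$. We have the following analogue of the Dold--Thom theorem.

\begin{thm}\label{t2} Suppose $\dim X>0$. The birational space
\[\sM=\coprod_{n\ge 0}L_b\Conf_n(X)\]
has a structure of commutative (i.e. $E_\infty$) monoid, whose objectwise group completion is $\Omega^\infty\nu M(X)$.
\end{thm}

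The proof rests on motivic infinite loop space theory \cite{ehksy} and on the birational study of framed Hilbert schemes by Bachmann and Elmanto \cite{be}, whose Theorem 4.1 is the corresponding statement for a point. The birational homotopy category is studied further in \cite{maity}. What matters for us is that the $\Conf_n(X)$ are smooth, since a map out of the birational space of a smooth variety is determined by its effect on $\pi_0$.

Now let $\bar G$ be a smooth projective equivariant compactification of $G$ (\cite{cths}, \cite[\S 4]{kahn}). We have $\nu M(G)=\nu M(\bar G)=\Z\oplus M_0(\bar G)$, and summation of zero-cycles defines a morphism
\[\sigma:M_0(\bar G)\to \nu G.\]
On $H_0$ it gives homomorphisms $\sigma_K:A_0(\bar G_K)\to G(K)/R$. They are left inverse to the maps $\phi:x\mapsto [x]-[1]$, where $1$ is the origin. Kahn asked whether $\sigma$ is invertible for tori of dimension $\le 3$, and what can be said about it in general \cite[Questions 3 and 4]{kahn}. (The summand $\Z$ must of course be discarded in his formulation.)

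\begin{cor}\label{c2} a) $\sigma$ is an isomorphism if and only if $\sigma_K$ is injective for every function field $K/k$.\\
b) For $n>0$, the map $H_n(\nu M(G))(K)\to S_n(K)/R$ is always a split surjection of abelian groups.
\end{cor}

\begin{thm}\label{t3} Let $T$ be a $k$-torus.\\
a) If $\dim T\le 3$, then $\sigma$ is an isomorphism. Hence
\[\nu M(T)\simeq \Z\oplus \nu T,\]
and the homology of $M_0(\bar T)$ is given by \eqref{eq1}.\\
b) If $k$ has characteristic $0$ and $\dim T\le 5$, then $\sigma\otimes\Z[1/2]$ is an isomorphism.
\end{thm}

Part a) is deduced from Merkurjev's theorem \cite{merk}, which is the statement on $H_0$. In b) we also have to treat $H_0$, and we do so by adapting his method. This is the object of Section \ref{s3}.

\begin{cor}\label{c3} Let $T,T'$ be tori of dimension $\le 3$.\\
a) For any semi-abelian variety $G$,
\[\Hom(\nu T,\nu G)\iso \Hom_\HI(T/R,G/R)\simeq \Ker\big(G(k(T))/R\by{1^*} G(k)/R\big).\]
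b) For the torus $T\times T'$, the morphism $\sigma$ is split surjective with kernel $\nu(T[0]\otimes T'[0])$, and $\Ker\sigma_K=(T/R\otimes_\HI T'/R)(K)$.
\end{cor}

\begin{proof} a) Birational sheaves have no higher Nisnevich cohomology \cite[\S 1.3]{ks}. So both $\Hom(\nu M(T),\nu G)$ and $\Hom_\HI(H_0(\nu M(T)),G/R)$ equal $G(k(T))/R$. Remove the summand $\Z$ and apply Theorem \ref{t3} a).

b) Expand $\nu M(T\times T')=\nu\big((\Z\oplus\nu T)\otimes(\Z\oplus \nu T')\big)$. The mixed term is killed by the two projections, hence by $\sigma$. Its $H_0$ is as stated because a tensor product of birational sheaves in $\HI$ is birational \cite[\S 4]{ks}.
\end{proof}

Part a) settles \cite[Question 2]{kahn} for such $T$. Part b) identifies the defect in the $6$-dimensional examples of \cite{merk2}, where $\phi$ is not a homomorphism.

In higher dimension $\sigma_K$ can be very far from injective. Let $p$ be a prime, and let $A=(\Z/p)^r$ act by automorphisms on an algebraic torus $T_0$ over $\C$, with $T_0^A$ finite. For each subgroup $H\subset A$ of index $p$, let $T_H$ be the identity component of $T_0^H$. Set
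\[\Pi=T_0^A\Big/\sum_H T_H^A.\]
Let $V$ be a faithful representation of $A$ of dimension $r$. Take $k=\C(V)^A\simeq\C(t_1,\dots,t_r)$, and let $T$ be the twist of $T_0$ by the extension $\C(V)/k$. Then $T_0^A\subset T(k)$.

\begin{thm}\label{t4} If a zero-cycle supported on $T_0^A$ vanishes in $CH_0(\bar T)/p$, then its image in the group algebra $\F_p[\Pi]$ is zero.
\end{thm}

\begin{cor}\label{c4} Suppose $r<n\le (p^r-1)/(p-1)$. There is a torus of dimension $n(p-1)$ over $k=\C(t_1,\dots,t_r)$ such that
\[\dim_{\F_p}(\Ker\sigma_k)/p\ge p^{n-r}-1-(n-r).\]
In particular, Theorem \ref{t3} a) fails in every dimension $\ge 5$ and Theorem \ref{t3} b) fails in every dimension $\ge 6$.
\end{cor}

These two statements are proved in Section \ref{s4}. The only dimension for which I cannot decide whether $\sigma$ is always invertible is $4$, and there only the prime $2$ is in doubt.

\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{s2}

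\subsection{Birational spaces} Spaces, limits and colimits are taken in the $\infty$-categorical sense. We shall use four formal facts.

\begin{itemize}
\item[(B1)] A birational space is the same thing as a presheaf on \emph{connected} smooth schemes which inverts a certain class of morphisms. Hence limits and colimits of birational spaces are computed objectwise on connected schemes.
\item[(B2)] Birational spaces are Nisnevich sheaves. Indeed, in a distinguished square over a connected base, either both open immersions are dense or the \'etale morphism is invertible. So $L_b$ inverts motivic equivalences, and it is the functor $L_{\mathrm{bir}}$ of \cite[\S 3]{be}.
\item[(B3)] $L_b$ preserves colimits. It also preserves finite products, because the class of morphisms being inverted is stable under products with smooth schemes.
\item[(B4)] If $Y$ is smooth and $\sZ$ is birational, the set of homotopy classes of maps $L_bY\to\sZ$ is $\pi_0\sZ(Y)$. Thus two maps $L_bY\to \sZ$ which agree on the presheaf $\pi_0$ are homotopic, and any such map lifts along a map of birational spaces $\sZ'\to\sZ$ which is onto on $\pi_0$.
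\end{itemize}

For $C\in\DM_-^\eff$, the presheaf $\Omega^\infty\nu C$ is a birational space, and $\pi_n\Omega^\infty\nu C=H_n(\nu C)$ as presheaves for $n\ge 0$. We say that $C$ is \emph{connective} if $H_n(C)=0$ for $n<0$.

\subsection{Two lemmas} The first one is an unstable form of the comparison of slices in \cite[\S 1]{kl}. Its proof is in the spirit of Suslin's rationally contractible presheaves \cite{suslin}.

\begin{lemma}\label{l1} If $C$ is connective, then $L_b\Omega^\infty C\iso\Omega^\infty\nu C$. In particular, $L_bG\iso \Omega^\infty\nu G$.
\end{lemma}

\begin{proof} For $Y$ smooth, let $N(Y)\subset\Z_\tr(Y)$ be the presheaf of effective finite correspondences. Translation along $\A^1$ defines a map
\[a:N(Y\times\G_m)\times\A^1\to N(Y\times\A^1).\]
Let $Z$ be a section of the target over a smooth scheme $S$. The support of an effective correspondence commutes with base change. Hence the pull-back of $a$ to $S$ is represented by the complement in $S\times\A^1$ of the image of the support of $Z$. This is a dense open subset, so its projection to $S$ is an $L_b$-equivalence. Writing the target of $a$ as a colimit of representable presheaves, we see that $a$ is an $L_b$-equivalence. Hence so is the inclusion $N(Y\times\G_m)\to N(Y\times\A^1)$.

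The values of $N(Y)$ are free commutative monoids, so $\Z_\tr(Y)$ is the homotopy quotient of $N(Y)\times N(Y)$ by the diagonal action of $N(Y)$. By (B3), the first of the maps
\[\Z_\tr(Y\times\G_m)\to\Z_\tr(Y\times\A^1)\to\Z_\tr(Y)\]
is an $L_b$-equivalence. The second is an $\A^1$-homotopy equivalence. The composition is split surjective, so its kernel $F_Y$ satisfies $L_bF_Y=*$.

By \cite[\S 1]{hk} there is an exact triangle
\[D\to C\to\nu C\by{+1},\qquad D=\uHom(\G_m[0],C)\otimes\G_m[0].\]
The complex $\uHom(\G_m[0],C)$ has homology sheaves $H_n(C)_{-1}$, hence is connective. Resolving it by sums of sheaves $\Z_\tr(Y)$, we represent $D$ by a simplicial presheaf $F_\bullet$ whose terms are direct sums of presheaves $F_Y$. One obtains $\Omega^\infty D$ from $F_\bullet$ by taking the Suslin complex and sheafifying \cite[\S 3.2]{voetri}. So $L_b\Omega^\infty D=L_b|F_\bullet|=*$ by (B2) and (B3).

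Since $D$ is connective, $\Omega^\infty\nu C$ is Nisnevich-locally the homotopy quotient of $\Omega^\infty C$ by $\Omega^\infty D$. We conclude by applying (B2) and (B3) once more. For the last claim, note that $\Omega^\infty G[0]=G$.
\end{proof}

Let $s_0$ be the zeroth slice functor of $\SH(k)$, and let $\Sigma^\infty_\fr$ be the infinite suspension functor from motivic spaces with framed transfers to $\SH(k)$. Such spaces are commutative monoids. We use the following results.

\begin{itemize}
\item[(F1)] $\Sigma_\fr^\infty$ inverts group completions, and it induces an equivalence between grouplike framed motivic spaces and very effective spectra. The inverse equivalence is given by $\Omega^\infty$ \cite[Th. 3.5.14]{ehksy}.
\item[(F2)] Birational localisation commutes with forgetting framed transfers, and $s_0\Sigma^\infty_\fr$ inverts birational equivalences of framed motivic spaces \cite[Lemma 3.1]{be}.
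\item[(F3)] $\Sigma^\infty X_+=\Sigma^\infty_\fr h^\fr(X)$, where the framed presheaf $h^\fr(X)$ is motivically equivalent to
\[\varinjlim_m\coprod_{n\ge 0}\Hilb_n^\fr(\A^m,X).\]
Here $\Hilb_n^\fr(\A^m,X)$ classifies local complete intersections $Z\subset\A^m$, finite of degree $n$, endowed with a trivialisation of the conormal sheaf and a morphism $Z\to X$. It is smooth over the Hilbert scheme of such $Z$'s. The latter is smooth, and its locus of \'etale subschemes is dense (\cite[Cor. 2.3.25 and \S 5.1]{ehksy}, \cite[\S 2]{be}).
\item[(F4)] The zeroth slice of the sphere spectrum is the motivic cohomology spectrum $H\Z$ \cite[Th. 10.5.1]{levine}. It is very effective \cite[Th. 4.1]{be}.
\end{itemize}

The next lemma is implicit in the proof of \cite[Th. 4.1]{be}.

\begin{lemma}\label{l2} For a framed motivic space $\sX$, the space $\Omega^\infty s_0\Sigma^\infty_\fr\sX$ is the objectwise group completion $(L_b\sX)^\gp$. In particular, $\Omega^\infty s_0E\simeq L_b\Omega^\infty E$ for any very effective spectrum $E$.
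\end{lemma}

\begin{proof} By (F2), $L_b\sX$ has framed transfers. So has $\sY=(L_b\sX)^\gp$. This presheaf is birational, hence is a motivic space by (B2). By (F1), $E'=\Sigma^\infty_\fr\sY$ is very effective and $\Omega^\infty E'=\sY$. The homotopy sheaves of $E'$ in weight $0$ are therefore birational, so their contractions vanish. This means that the $1$-effective cover of $E'$ is zero, i.e. $E'=s_0E'$. Finally, $s_0\Sigma^\infty_\fr\sX\iso s_0E'$ by (F1) and (F2).

For the last claim take $\sX=\Omega^\infty E$, and note that $L_b\sX$ is grouplike by (B3).
\end{proof}

\subsection{End of the proofs}\label{s23}

\begin{proof}[Proof of Theorem \ref{t2}] As $X$ is smooth and projective, $\Sigma^\infty X_+$ is strongly dualisable. By the projection formula, $H\Z\wedge X_+$ is then the spectrum underlying the motive of $X$. By the cancellation theorem \cite{cancel}, its infinite loop space is $\Omega^\infty M(X)$. By (F4), $H\Z\wedge X_+$ is very effective and has the same zeroth slice as $\Sigma^\infty X_+$. Lemmas \ref{l1} and \ref{l2} now give
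\begin{align*}
\Omega^\infty\nu M(X)&\simeq L_b\Omega^\infty(H\Z\wedge X_+)\simeq\Omega^\infty s_0(H\Z\wedge X_+)\\
&\simeq\Omega^\infty s_0\Sigma^\infty X_+\simeq(L_bh^\fr(X))^\gp.
\end{align*}

It remains to identify $L_bh^\fr(X)$ with $\sM$. For $m\ge 1$, let $O_{n,m}\subset\Hilb^\fr_n(\A^m,X)$ be the open subset where $Z$ is \'etale and $Z\to X$ is a closed immersion. It is dense, by (F3) and because $\dim X>0$. The conormal sheaf of an \'etale subscheme of $\A^m$ is canonically trivial. Hence the natural morphism $O_{n,m}\to\Conf_n(X)$ identifies $O_{n,m}$ with a dense open subset of the vector bundle with fibre $\mathcal{O}(Z)^{m+m^2}$ at $Z$. We get equivalences
\[L_b\Hilb_n^\fr(\A^m,X)\overset{\sim}{\longleftarrow}L_bO_{n,m}\iso L_b\Conf_n(X),\]
which are compatible with the passage from $m$ to $m+1$. We conclude by (F3) and (B3).
\end{proof}

\begin{prop}\label{p1} Let $f,g:\Omega^\infty M_0(X)\to\sZ$ be two maps of birational spaces which agree on $\pi_0$. Then, for any connected smooth $U$, the maps $f(U)$ and $g(U)$ agree on integral singular homology.
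\end{prop}

\begin{proof} Replacing $X$ by $X\times\P^1$, we may assume $\dim X>0$. By Theorem \ref{t2} and the group completion theorem \cite{ms}, the homology of $(\Omega^\infty\nu M(X))(U)$ is obtained from the Pontryagin ring of $\sM(U)$ by inverting $\pi_0\sM(U)$. So the subtraction map
\[\sM\times\sM\to\Omega^\infty\nu M(X)\]
is surjective on the homology of sections over $U$.

By (B1) and (B3), $(\sM\times\sM)(U)$ is the disjoint union of the spaces $(L_bY)(U)$, where $Y$ runs through the connected components of the smooth schemes $\Conf_a(X)\times\Conf_b(X)$. The degree is constant on each $L_bY$, and $\Omega^\infty M_0(X)$ is the union of the components of degree $0$ in $\Omega^\infty\nu M(X)$. Hence the homology of $(\Omega^\infty M_0(X))(U)$ is generated by the images of maps $h:L_bY\to\Omega^\infty M_0(X)$ with $Y$ smooth. For each such $h$, the maps $fh$ and $gh$ are homotopic by (B4).
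\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}] We still write $\tau$ for $\Omega^\infty\tau$. By Lemma \ref{l1}, $\Omega^\infty Q$ is a retract of $L_bG$. By (B4), the retraction $L_bG\to\Omega^\infty Q$ lifts along $\tau$. Restricting a lift, we get a map of birational spaces
\[s:\Omega^\infty Q\to\Omega^\infty P\]
with $\tau s\simeq 1$. Since $\tau$ is bijective on $\pi_0$, the map $s\tau$ is the identity on $\pi_0$.

Let $\rho:\Omega^\infty M_0(X)\to\Omega^\infty P$ be the projection, and let $U$ be smooth and connected. By Proposition \ref{p1}, $s\tau\rho$ and $\rho$ agree on the homology of sections over $U$. As $\rho$ has a section, $s\tau$ induces the identity on the homology of $(\Omega^\infty P)(U)$. Thus
\[\tau(U):(\Omega^\infty P)(U)\to(\Omega^\infty Q)(U)\]
is a homology isomorphism between infinite loop spaces. By Whitehead's theorem for simple spaces, it is an equivalence. So $H_n(\tau)$ is invertible for all $n\ge 0$. This suffices, as $P$ and $Q$ are connective.
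\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}] a) follows from Theorem \ref{t1}, since $\sigma_K$ is always surjective. For b), the formula $x\mapsto[x]-[1]$ defines a pointed map $G\to\Omega^\infty M_0(\bar G)$, whose composition with $\sigma$ is the canonical map $G\to\Omega^\infty\nu G$. By Lemma \ref{l1}, it induces a pointed section of $\Omega^\infty\sigma$. Now apply $\pi_n$.
\end{proof}

\section{Tori of small dimension}\label{s3}

\begin{proof}[Proof of Theorem \ref{t3} a)] The main theorem of \cite{merk} says that $\phi:T(K)/R\to A_0(\bar T_K)$ is bijective for a torus of dimension $\le 3$ over any field $K$. Its left inverse $\sigma_K$ is then bijective, and Corollary \ref{c2} a) applies.
\end{proof}

In the rest of this section, $k$ has characteristic $0$. Put $X=\bar T$, and let $S$ be the torus with cocharacter group $\Pic(X_{\bar k})$. The groups $A_0(X_F)$ are killed by the degree of a splitting field of $T$.

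\begin{lemma}\label{l3} Suppose $\dim T=4$. For the extensions $F/k$, there are surjective homomorphisms
\[\partial:(S(F)/R)[1/2]\to A_0(X_F)[1/2]\]
which commute with extension of scalars and with norms.
\end{lemma}

\begin{proof} As in \cite{merk}, we use the Brown--Gersten--Quillen spectral sequence
\[E_2^{i,-j}=H^i(X_F,\sK_j)\Rightarrow K_{j-i}(X_F).\]
It is compatible with extension of scalars and with norms. The group $K_0(X_F)$ is torsion-free, being a direct summand of $K_0$ of a separable algebra \cite{mp}. So the kernel of $CH^4(X_F)\to K_0(X_F)$ is exactly $A_0(X_F)$.

This kernel is accounted for by the differentials $d_2$, $d_3$, $d_4$, coming respectively from $H^2(\sK_3)$, $H^1(\sK_2)$ and $H^0(\sK_1)=F^*$. The last one is zero. The action of Adams operations shows that the differentials $d_2$ leaving $H^2(\sK_3)$ and $H^1(\sK_2)$ are killed by a power of $2$ \cite{merkadams}. Therefore $d_3$ gives a surjection
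\[H^1(X_F,\sK_2)[1/2]\to A_0(X_F)[1/2].\]

We have $H^1(X_F,\sK_2)=H^3_\et(X_F,\Z(2))$ and $H^3_\et(F,\Z(2))=0$ \cite{kahn2}. The motive of $X_{\bar F}$ is a sum of Lefschetz motives. So its weight $2$ cohomology relative to the point $1$ vanishes in degrees $<3$, and equals $\Pic(X_{\bar F})\otimes\bar F^*$ in degree $3$. The Hochschild--Serre spectral sequence then yields
\[H^1(X_F,\sK_2)\iso S(F).\]

By \cite[p. 199, Th. 2]{cts}, the subgroup of $R$-trivial elements of $S(F)$ is generated by the norms of elements $[D]\otimes a$, where $F'/F$ is finite, $D$ is a prime divisor on $X_{F'}$ and $a\in F'^*$. Such an element is a permanent cycle, since it comes from the automorphism $a$ of the sheaf $\mathcal{O}_D$. Hence $d_3$ factors through $S(F)/R$.
\end{proof}

\begin{prop}\label{p2} If $\dim T=4$, then $\sigma_K\otimes\Z[1/2]$ is bijective for every function field $K/k$.
\end{prop}

\begin{proof} We view $\phi$ as taking values in $A_0[1/2]$. Let $\eta$ be the generic point of $T$. By Lemma \ref{l3}, $2^m\phi(\eta)=\partial u$ for some $m\ge 0$ and some $u\in S(k(T))$. Regard $u$ as a rational map from $T$ to $S$. By \cite[Lemma 6 and Prop. 2]{kahn}, there are a morphism $u_*:T/R\to S/R$ in $\HI$ and a constant $c\in S(k)/R$ such that $u=u_*(\eta)+c$ in $S(k(T))/R$.

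Let $E$ be an \'etale $K$-algebra of degree $n>0$, and write $N$ for the various norm maps attached to it. Let $F$ be the function field of $R_{E/K}T_E$ and $\xi\in T(E\otimes_KF)$ its generic point. The components of $\xi$, as well as $N\xi\in T(F)$, are dominant maps to $T$, so they are deduced from $\eta$ by extension of scalars. Since $\partial$ and $u_*$ commute with norms, we get
\[2^m\big(N\phi(\xi)-\phi(N\xi)\big)=(n-1)\partial c.\]
Thus the section $x\mapsto N\phi(x)-\phi(Nx)$ of the birational sheaf $A_0[1/2]$ over $R_{E/K}T_E$ is constant. It vanishes at the origin, so
\[N\phi(x)=\phi(Nx)\quad\text{for all }x\in T(E).\]

For $E=K\times K$, this says that $\phi$ is a homomorphism. By the moving lemma, the classes $N\phi(x)$ generate $A_0(X_K)$ as $E$ and $x$ vary. Hence $\phi\otimes\Z[1/2]$ is surjective, and its left inverse is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3} b)] The motives $M_0(X)$ and $\nu T$ vanish over a splitting field of $T$, so their homology sheaves are killed by its degree. Each of them is therefore the direct sum of finitely many $p$-primary parts. By Theorem \ref{t1}, it suffices to show that $\sigma_K$ is injective on $p$-primary torsion for every odd prime $p$.

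By a transfer argument, we may replace $k$ by an extension of degree prime to $p$, and assume that $T$ is split by a Galois extension whose group is a $p$-group. A rational representation of a $p$-group without invariants has dimension divisible by $p-1$, hence even. So if $\dim T=5$, there is an exact sequence
\[1\to\G_m\to T\to T'\to 1.\]
It induces isomorphisms $\nu M(T)\iso\nu M(T')$ and $\nu T\iso\nu T'$ \cite[Lemma 8]{kahn}, compatible with $\sigma$. We may thus assume $\dim T\le 4$, and conclude by a) and Proposition \ref{p2}.
\end{proof}

\section{Fixed points}\label{s4}

We keep the notation of Theorem \ref{t4}. Let $d=\dim T_0$ and let $\mathfrak{t}$ be the Lie algebra of $T_0$. Choose a smooth projective toric compactification $X_0$ of $T_0$ to which the action of $A$ extends \cite{cths}. We may take for $\bar T$ the twist of $X_0$. We have
\[X_0^A=T_0^A.\]
Indeed, a fixed point on the boundary would give an $A$-stable nonzero cone of the fan, hence a nonzero invariant cocharacter.

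Write $H_A^*$ for Borel equivariant cohomology with coefficients $\F_p$. Let $\Lambda\subset H^*(BA)$ be the polynomial ring generated by the first Chern classes of characters; $H^*(BA)$ is a free $\Lambda$-module. For a complex $A$-variety $Y$, the restriction $H^*_A(Y)\to H_A^*(Y^A)$ becomes bijective after inverting the nonzero linear forms of $\Lambda$: this is the localisation theorem \cite[\S 4]{quillen}.

Since $\mathfrak{t}^A=0$, we have $\mathfrak{t}=\bigoplus_H\mathfrak{t}^H$, where $H$ runs through the subgroups of index $p$. Up to a nonzero scalar, the Euler class $e_H$ of $\mathfrak{t}^H$ is a power of the Chern class of a character with kernel $H$. So the $e_H$ are pairwise coprime in $\Lambda$. Their product is the Euler class $e$ of $\mathfrak{t}$, which has degree $2d$.

Let $\gamma\in\Pi$, viewed as a subset of $T_0^A$. For $\zeta\in H_A^*(Y\times X_0)$, put
\[\zeta_\gamma=\sum_{x\in\gamma}\zeta_{|Y\times\{x\}}\in H_A^*(Y).\]
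The following divisibility argument is of the type introduced by Chang and Skjelbred \cite{cs}.

\begin{lemma}\label{l4} If $Y$ is a smooth $A$-variety and $\zeta$ has degree $<2d$, then $\zeta_\gamma$ is $\Lambda$-torsion.
\end{lemma}

\begin{proof} By the localisation theorem, we may assume that $A$ acts trivially on $Y$. Then $H_A^*(Y)=H^*(Y)\otimes H^*(BA)$ is free over $\Lambda$.

Fix $H$ and $x\in\gamma$. The connected component $Z$ of $X_0^H$ through $x$ is smooth, projective and $A$-stable, and it meets $T_0$ in $xT_H$. Hence $Z^A=xT_H^A$, and the tangent representation of $Z$ at each fixed point is $\mathfrak{t}^H$. The localisation theorem for $Y\times Z$ gives the integration formula
\[\sum_{y\in xT_H^A}\zeta_{|Y\times\{y\}}=e_H\cdot \mathrm{pr}_{Y*}(\zeta_{|Y\times Z}).\]
As $\gamma$ is a union of cosets of $T_H^A$, the class $\zeta_\gamma$ is divisible by $e_H$. This holds for all $H$, so $\zeta_\gamma$ is divisible by $e$. Having degree $<2d$, it is zero.
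\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}] Let $z=\sum n_x[x]$ be the given cycle. Consider the class
\[\tilde z=\sum n_x[V\times\{x\}]\]
in the equivariant Chow group $CH_A^d(V\times X_0)$ of \cite{eg}. The group $CH_0(\bar T)$ is the direct limit of the $CH^d_A((V-D)\times X_0)$, where $D$ runs through the $A$-stable proper closed subsets of $V$. So the hypothesis says that, modulo $p$, the class $\tilde z$ comes from $D\times X_0$ for some $D$.

By equivariant resolution of singularities and induction on the dimension, $D$ has an equivariant envelope $Y\to D$ with $Y$ smooth and $\dim Y\le\dim D$. Push-forward along an equivariant envelope is surjective on equivariant Chow groups \cite{eg}. Let $f:Y\to V$ be the resulting proper morphism. Passing to cohomology, we get
\[\tilde z=(f\times 1)_*\zeta\in H_A^{2d}(V\times X_0),\]
where all the components of $\zeta$ have degree $<2d$, because $\dim Y<\dim V$.

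By base change, $\tilde z_\gamma=f_*\zeta_\gamma$. By Lemma \ref{l4}, this is a torsion element of the free $\Lambda$-module $H_A^*(V)=H^*(BA)$, so it is zero. On the other hand, the self-intersection formula gives
\[\tilde z_\gamma=\Big(\sum_{x\in\gamma}n_x\Big)e.\]
Hence $\sum_{x\in\gamma}n_x\equiv 0\pmod p$ for every $\gamma\in\Pi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c4}] Choose pairwise non-proportional linear forms $\chi_1,\dots,\chi_n:A\to\F_p$ which span the dual of $A$. Let $\omega$ be a primitive $p$-th root of unity, $\pi=\omega-1$, and let $B$ be the torus over $\C$ with cocharacter group $\Z[\omega]$, written additively. The kernel $B[\pi]$ of $\pi$ is isomorphic to $\F_p$. Let $a\in A$ act on the $i$-th factor of $B^n$ by $\omega^{\chi_i(a)}$, and set
\[T_0=B^n/J,\qquad J=\Big\{(c_i)\in B[\pi]^n\ \Big|\ \sum c_i=0\Big\}.\]

A point $(x_i)$ of $B^n$ has $A$-invariant image in $T_0$ if and only if the $y_i=\pi x_i$ lie in $B[\pi]$ and satisfy $\sum\chi_i(a)y_i=0$ for all $a\in A$. So $T_0^A$ is an extension of the space of linear relations between the $\chi_i$ by $B[\pi]^n/J$. The nontrivial $T_H$ are the $n$ factors $B$, each of which embeds in $T_0$. Their fixed points generate $B[\pi]^n/J$. Therefore
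\[\Pi\simeq\F_p^{n-r}.\]

The square of the augmentation ideal of $\Z[T_0^A]$ maps into $\Ker\sigma_k$. Its image in $\F_p[\Pi]$ has dimension $p^{n-r}-1-(n-r)$. By Theorem \ref{t4}, its image in $CH_0(\bar T)/p$ has at least this dimension, which proves the inequality.

For $(p,r,n)=(2,3,5)$ and $(3,2,3)$, the lower bound is $1$ and the torus has dimension $5$ and $6$ respectively. Multiplying by powers of $\G_m$ gives examples in all higher dimensions.
\end{proof}

\begin{rk} For $(p,r,n)=(2,2,3)$, the torus $T$ is the norm one torus of a biquadratic extension, and $\Pi=\Z/2$. For $T\times T$ we get $\Pi=(\Z/2)^2$. By Theorem \ref{t4} and Corollary \ref{c3} b), $(T/R\otimes_\HI T/R)(k)\neq 0$ for $k=\C(t_1,t_2)$. So the phenomenon of \cite{merk2} also occurs when the two biquadratic extensions coincide.
\end{rk}

\section{Some open questions}

\begin{qn} Is $\sigma$ an isomorphism for all tori of dimension $4$?
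\end{qn}

By Corollary \ref{c2} this only concerns zero-cycles, and in characteristic $0$ only their $2$-primary part. The proof of Lemma \ref{l3} breaks down at the differential $d_2:H^2(X,\sK_3)\to CH^4(X)$.

\begin{qn} Let $T$ be a torus over a finitely generated field $k$. Is $\Ker\sigma_k$ finite?
\end{qn}

Since $T(k)/R$ is finite \cite[p. 200, Cor. 2]{cts}, this amounts to the finiteness of $A_0(\bar T)$.

\begin{qn} Does Theorem \ref{t2} have an analogue for the higher slices of $M(X)$, with zero-cycles replaced by cycles of positive dimension?
\end{qn}

\begin{thebibliography}{99}
\bibitem{be} T. Bachmann, E. Elmanto {\it Voevodsky's slice conjectures via Hilbert schemes}, Algebr. Geom. {\bf 8} (2021), {\tt arXiv:1912.01595}.
\bibitem{cs} T. Chang, T. Skjelbred {\it The topological Schur lemma and related results}, Ann. of Math. {\bf 100} (1974), 307--321.
\bibitem{cm} V. Chernousov, A. Merkurjev {\it Connectedness of classes of fields and zero-cycles on projective homogeneous varieties}, Compositio Math. {\bf 142} (2006), 1522--1548.
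\bibitem{cths} J.-L. Colliot-Th\'el\`ene, D. Harari, A. Skorobogatov {\it Compactification \'equivariante d'un tore (d'apr\`es Brylinski et K\"unnemann)}, Expo. Math. {\bf 23} (2005), 161--170.
\bibitem{cts} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc {\it La $R$-\'equivalence sur les tores}, Ann. Sci. \'Ec. Norm. Sup. {\bf 10} (1977), 175--230.
\bibitem{eg} D. Edidin, W. Graham {\it Equivariant intersection theory}, Invent. Math. {\bf 131} (1998), 595--634.
\bibitem{ehksy} E. Elmanto, M. Hoyois, A. Khan, V. Sosnilo, M. Yakerson {\it Motivic infinite loop spaces}, Cambridge J. Math. {\bf 9} (2021), 431--549.
\bibitem{hk} A. Huber, B. Kahn {\it The slice filtration and mixed Tate motives}, Compositio Math. {\bf 142} (2006), 907--936.
\bibitem{kahn2} B. Kahn {\it Applications of weight-two motivic cohomology}, Doc. Math. {\bf 1} (1996), 395--416.
\bibitem{kahn} B. Kahn {\it Algebraic tori as Nisnevich sheaves with transfers}, Ann. Fac. Sci. Toulouse {\bf 23} (2014), 699--715. (We follow the numbering of {\tt arXiv:1107.4938}, version of March 2012.)
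\bibitem{kl} B. Kahn, M. Levine {\it Motives of Azumaya algebras}, J. Inst. Math. Jussieu {\bf 9} (2010), 481--599.
\bibitem{ks} B. Kahn, R. Sujatha {\it Birational motives, II: triangulated birational motives}, Int. Math. Res. Not. (2017), {\tt arXiv:1506.08385}.
\bibitem{levine} M. Levine {\it The homotopy coniveau tower}, J. Topology {\bf 1} (2008), 217--267.
\bibitem{maity} D. Maity {\it Birational algebraic topology}, {\tt arXiv:2606.22887}.
\bibitem{ms} D. McDuff, G. Segal {\it Homology fibrations and the ``group-completion'' theorem}, Invent. Math. {\bf 31} (1976), 279--284.
\bibitem{merk} A. S. Merkurjev {\it $R$-equivalence on three-dimensional tori and zero-cycles}, Algebra Number Theory {\bf 2} (2008), 69--89.
\bibitem{merk2} A. S. Merkurjev {\it Zero-cycles on algebraic tori}, {\it in} The geometry of algebraic cycles, Clay Math. Proc. {\bf 9}, Amer. Math. Soc., 2010, 119--122.
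\bibitem{merkadams} A. S. Merkurjev {\it Adams operations and the Brown--Gersten--Quillen spectral sequence}, {\it in} Quadratic forms, linear algebraic groups, and cohomology, Dev. Math. {\bf 18}, Springer, 2010, 305--313.
\bibitem{mp} A. S. Merkurjev, I. A. Panin {\it $K$-theory of algebraic tori and toric varieties}, $K$-Theory {\bf 12} (1997), 101--143.
\bibitem{quillen} D. Quillen {\it The spectrum of an equivariant cohomology ring, I}, Ann. of Math. {\bf 94} (1971), 549--572.
\bibitem{suslin} A. Suslin {\it On the Grayson spectral sequence}, Proc. Steklov Inst. Math. {\bf 241} (2003), 202--237.
\bibitem{totaro} B. Totaro {\it The motive of a classifying space}, Geom. Topol. {\bf 20} (2016), 2079--2133.
\bibitem{voetri} V. Voevodsky {\it Triangulated categories of motives over a field}, {\it in} Cycles, transfers, and motivic homology theories, Ann. Math. Studies {\bf 143}, Princeton University Press, 2000, 188--238.
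\bibitem{cancel} V. Voevodsky {\it Cancellation theorem}, Doc. Math., Extra vol. Suslin (2010), 671--685.
\end{thebibliography}
\end{document}
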